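\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dD}{\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f_{\rm in}}

\title[Trend to equilibrium through the order parameter]{A short proof of the trend to equilibrium for the inertial Kuramoto-Sakaguchi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Filbet and Kang on exponential relaxation, at small coupling, for the inertial Kuramoto-Sakaguchi equation. One explicit test function yields a closed inequality for the order parameter, and the rest of the proof is a comparison with the uncoupled flow. No modified energy, elliptic problem or moment system is needed. We also show that the original statement, with its prefactor $3$, is false for large inertia. We prove it with prefactor $3$ under a condition on the inertia that is sharp up to a constant, and on the whole original range with a prefactor depending on the parameters. Finally, we give a short derivation of the error estimates in the diffusion limit.
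\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In a large population of oscillators, coupling promotes synchronization and noise opposes it. The Kuramoto model is the standard setting for this competition \cite{ABPRS}. Consider oscillators of mass $m>0$, with coupling strength $\kappa>0$ and noise intensity $\sigma>0$, and put $\tk=\kappa/m$ and $\ts=\sigma/m$. In the mean-field limit, the phase $\theta\in\T=\R/2\pi\mathbb Z$, the frequency $\omega\in\R$ and the natural frequency $\nu\in\R$ have a probability density $f$ solving
\begin{equation}\label{KS}
\left\{\begin{aligned}
&\partial_t f+\omega\,\partial_\theta f-\tk\,(\sin\ast\rho)\,\partial_\omega f=\frac1m\,\partial_\omega\big(\ts\,\partial_\omega f+(\omega-\nu)f\big),\\
&\rho=\int_{\R^2}f\,\dD\omega\,\dD\nu,\qquad f(0)=\fin\ge0,\qquad\|\fin\|_{L^1}=1.
\end{aligned}\right.
\end{equation}
The marginal $g(\nu)=\int f\,\dD\theta\,\dD\omega$ does not depend on time. We treat the two questions studied by Filbet and Kang \cite{FK}: relaxation as $t\to\infty$, which is our main subject, and the limit of small mass.

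\subsection{Long time asymptotics}

The phase-homogeneous equilibrium is
$$
f_\infty=\frac{g(\nu)}{2\pi}\,\cM,\qquad\cM=\frac1{\sqrt{2\pi\ts}}\exp\Big(-\frac{(\omega-\nu)^2}{2\ts}\Big).
$$
As in \cite{FK}, we fix a weight $\bar\gamma(\nu)>0$ such that
\begin{equation}\label{weight}
\int_\R\frac{\dD\nu}{\bar\gamma}=1,\qquad G^2:=\int_\R g^2\,\bar\gamma\,\dD\nu<\infty,
\end{equation}
and we write $\|\cdot\|$ for the norm of $L^2_\gamma=L^2(\bar\gamma\,\cM^{-1}\dD\theta\,\dD\omega\,\dD\nu)$. The Cauchy-Schwarz inequality gives $G\ge1$.

Choi, Ha, Xiao and Zhang \cite{CHXZ} obtained exponential relaxation in weighted Sobolev spaces when $\max(m^{-2},\tk,m^2\tk^2)\ll\ts$. Filbet and Kang simplified the argument by means of $L^2$ hypocoercivity \cite{DMS}, and theirs is the simplest earlier proof that we know. Their Theorem 1.1 asserts that, for some $C_\infty=C_\infty(G)$, the condition
\begin{equation}\label{FKcond}
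C_\infty\max\Big(\sqrt{\tk/m},\ \tk,\ m\tk,\ \tk^2\Big)\le\ts
\end{equation}
implies, for every $\fin\in L^2_\gamma$,
\begin{equation}\label{decay}
\|f(t)-f_\infty\|\le B\,\|\fin-f_\infty\|\,e^{-Ct},\qquad\forall\,t\ge0,
\end{equation}
with $B=3$ and $C=C(m,\ts)>0$.

\emph{This assertion is false as written, so we do not prove it literally.} Lemma 2.1 of \cite{FK} uses the Poincar\'e inequality for $\cM\,\dD\omega$ with constant $1$, whereas the optimal constant is $\ts$. The argument there is thus justified for $\ts\le1$, and Proposition \ref{prop:counter} below shows that the conclusion itself can fail for large $\ts$. The following theorem keeps the same data and the same norm.

\begin{theorem}\label{th:1}
Let $\fin\in L^2_\gamma$ be a probability density, let $f$ solve \eqref{KS}, and set $C=\frac1{32}\min(1/m,\,m\ts)$.
\begin{enumerate}
\item[(i)] Estimate \eqref{decay} holds with $B=3$ if
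\begin{equation}\label{cond}
(70\,G)^{3/2}\max\big(\tk,\ m\tk^{3/2}\big)\le\ts.
\end{equation}
\item[(ii)] If \eqref{FKcond} holds with $C_\infty=28$, then \eqref{decay} holds with a constant $B$ depending only on $m$, $\ts$ and $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $C_\infty=(70\,G)^{3/2}$. Then \eqref{FKcond} implies \eqref{cond} whenever $\tk\le1$ or $m^2\le\tk$. Part (i) therefore contains the statement of \cite{FK}, with $B=3$, for all $\ts\le1$ and for all $m\le1$. For $m>1$, that statement holds once $C_\infty$ is multiplied by $\sqrt m$, because $m\tk^{3/2}\le\sqrt m\,\max(m\tk,\tk^2)$. Up to the constant, \eqref{cond} also contains the range of \cite{CHXZ}.
\end{remark}

The term $m\tk^{3/2}$ in \eqref{cond} cannot be avoided.

\begin{proposition}\label{prop:counter}
Fix a compactly supported $g$ and a weight satisfying \eqref{weight}. There is $c>0$ with the following property. If $\tk\le\ts$, and if $\tk$ and $X:=m\tk^{3/2}/\ts$ are large enough, then for some probability density $\fin\in L^2_\gamma$ with marginal $g$,
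$$
\sup_{t\ge0}\|f(t)-f_\infty\|\ge c\,e^{X/256}\,\|\fin-f_\infty\|>0.
$$
\end{proposition}

For any $C_\infty\ge1$, the choice $m=\tk=n$, $\ts=C_\infty n^2$ satisfies \eqref{FKcond} for $n\ge1$, while $X=\sqrt n/C_\infty\to\infty$. Hence no prefactor independent of the parameters is valid on the whole range \eqref{FKcond}.

Part (i) is proved in Section \ref{sec:long}, and its ingredients have precedents. Volterra equations for the order parameter are classical for the first order Kuramoto model \cite{SMM,FGG}. With Fokker-Planck collisions, they appear in the work of Tristani \cite{Tr} and Bedrossian \cite{Be} on Landau damping, which contains the damping factor $E$ used below. Those studies of kinetic equations are linear or perturbative. Here we apply the Duhamel formula to the full density, whose mass is one, and so obtain a closed inequality for data of any size. The exact norm of the uncoupled semigroup was computed by Gadat and Miclo \cite{GM} through a spectral decomposition. We reprove the upper bound by Gaussian conditioning. For confined models, global convergence in other distances has been obtained by coupling methods \cite{BGM,Mo}.

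\subsection{Diffusion limit for identical oscillators}

Let $\nu=0$ and $m=\eps$, so that $\cM$ is centered and $\|\cdot\|$ is the norm of $L^2(\cM^{-1}\dD\theta\,\dD\omega)$. On the diffusive time scale, \eqref{KS} reads
\begin{equation}\label{KSeps}
\eps\,\partial_tf^\eps+\omega\,\partial_\theta f^\eps-\tk\,(\sin\ast\rho^\eps)\,\partial_\omega f^\eps=\frac1\eps\,\partial_\omega\big(\ts\,\partial_\omega f^\eps+\omega f^\eps\big),
\end{equation}
where $\rho^\eps=\int f^\eps\dD\omega$. The limit equation is
\begin{equation}\label{dd}
\partial_t\rho=\ts\,\partial_\theta^2\rho+\tk\,\partial_\theta\big((\sin\ast\rho)\,\rho\big).
\end{equation}
Convergence was established in \cite{HSZ}, and error estimates in \cite[Theorem 1.2]{FK}.

\begin{theorem}\label{th:2}
Let $\fin^\eps$ and $\rho_{\rm in}$ be probability densities with $\|\fin^\eps\|<\infty$ and $\rho_{\rm in}\in L^2$. There is $C=C(\tk,\ts)$ such that the solutions of \eqref{KSeps} and \eqref{dd} satisfy, for all $\eps>0$ and $t\ge0$,
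\begin{align}
\|f^\eps-\rho^\eps\cM\|(t)&\le\|\fin^\eps-\rho^\eps_{\rm in}\cM\|\,e^{-t/\eps^2}+C\eps\big(\|\fin^\eps\|+\|\partial_\theta\fin^\eps\|\big)e^{Ct},\label{micro}\\
\|\rho^\eps-\rho\|_{H^{-1}}(t)&\le C\big(\|\rho^\eps_{\rm in}-\rho_{\rm in}\|_{H^{-1}}+\eps\,\|\fin^\eps\|\big)e^{Ct}.\label{macro}
\end{align}
\end{theorem}

\begin{remark}
In contrast with \cite{FK}, estimate \eqref{macro} requires no derivative of the data. Its proof uses the variable $\theta+\eps\omega$, an idea that we take from Choi and Tse \cite{CT} and Blaustein \cite{Bl}.

The initial layer in \cite{FK} is $e^{-\ts t/(4\eps^2)}$, which follows from \eqref{micro} if $\ts\le4$. For $\ts>4$ it is incorrect. To see this, take the solution $\cM(\omega-e^{-t/\eps^2})/(2\pi)$ at $t=T\eps^2$, let $\eps\to0$, and then take $T$ large.
\end{remark}

Section \ref{sec:long} contains the complete proof of Theorem \ref{th:1}(i). Section \ref{sec:large} deals with the rest of the range \eqref{FKcond} and with the counterexample. Theorem \ref{th:2} is proved in Section \ref{sec:diff}, and Section \ref{sec:con} concludes.

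\section{Long time behavior at weak coupling}\label{sec:long}

\subsection{Setting and outline of the proof}

We measure time in units of $m$, set $v=(\omega-\nu)/\sqrt{\ts}$, and still write $f$ for the probability density of $(\theta,v,\nu)$. The norm is unchanged if $\cM$ is replaced by the standard Gaussian $M(v)$. With
$$
a=m\sqrt{\ts},\qquad k=m\tk/\sqrt{\ts},\qquad F=-k\sin\ast\rho,
$$
equation \eqref{KS} becomes
\begin{equation}\label{eq}
\partial_tf+Lf=-\partial_v(Ff),\qquad Lf:=(av+m\nu)\,\partial_\theta f-\partial_v(\partial_vf+vf).
\end{equation}
Its solution is the law of the McKean-Vlasov process
\begin{equation}\label{sde}
\dD\theta_t=(av_t+m\nu)\,\dD t,\qquad\dD v_t=\big(F(t,\theta_t)-v_t\big)\,\dD t+\sqrt2\,\dD W_t,
\end{equation}
which is well posed because the coefficients are Lipschitz \cite{Sz}. Once $F$ is given, \eqref{eq} is linear and $F$ is bounded and smooth in $\theta$. The energy estimates below may therefore be derived for fixed $\nu$ and smooth, rapidly decaying data, and then extended by density.

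We use the notation
\begin{gather*}
h=f-f_\infty,\qquad\delta=\|h(0)\|_{L^1},\qquad r(t)=\Big|\int e^{i\theta}f(t)\Big|,\\
\lambda=\tfrac14\min(a^2,a^{2/3}),\qquad\mu=\tfrac14\min(1,a^2)\le\lambda.
\end{gather*}
Here $r\le1$ is the order parameter, and $\|F(t)\|_{L^\infty}=k\,r(t)$. The plan is to show first that $r$ decays, and then to compare $f$ with the uncoupled flow $S_t=e^{-tL}$.

\subsection{Two linear estimates}

\begin{lemma}\label{lem:energy}
If $\partial_tw+Lw=-\partial_vq$, then $\frac{\dD}{\dD t}\|w\|^2\le\frac12\|q\|^2$.
\end{lemma}

\begin{proof}
Let $Aw=\partial_vw+vw=M\partial_v(w/M)$. The transport term is skew-symmetric, so an integration by parts gives
$$
\frac{\dD}{\dD t}\|w\|^2=-2\|Aw\|^2+2\langle q,Aw\rangle\le\tfrac12\|q\|^2.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:free}
If $\int u\,\dD\theta\,\dD v=0$ for almost every $\nu$, then $\|S_tu\|\le2e^{-\mu t}\|u\|$.
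\end{lemma}

\begin{proof}
Fourier modes in $\theta$ are orthogonal and preserved by $S_t$. So we may fix $\nu$ and take $u=e^{in\theta}\psi(v)M$, in which case $S_tu=e^{in\theta}\psi_t(v)M$. For $n=0$ we have $\int\psi M=0$, and the Poincar\'e inequality for $M$ gives decay in $L^2(M)$ by the factor $e^{-t}$.

Let $n\ne0$. Let $(v_s)$ be the stationary Ornstein-Uhlenbeck process, with covariance $e^{-|s-s'|}$, and let $Y=\int_0^tv_s\,\dD s$. By the Feynman-Kac formula,
$$
\psi_t(v_0)=e^{-inm\nu t}\,\E\big[e^{-inaY}\psi(v_t)\,\big|\,v_0\big].
$$
We have $\E Yv_0=\E Yv_t=1-e^{-t}$ and $\E Y^2=2(t-1+e^{-t})$. Hence the Gaussian variable $Y-\tanh(t/2)(v_0+v_t)$ is independent of $(v_0,v_t)$ and has variance $2t-4\tanh(t/2)$. Integrating it out, we get
$$
|\psi_t(v_0)|\le e^{-n^2a^2(t-2\tanh(t/2))}\,\E\big[|\psi(v_t)|\,\big|\,v_0\big],
$$
and conditional expectation is a contraction in $L^2$. Every mode thus decays at least by the factor $e^{-4\mu(t-2)_+}\le e^{-\mu(t-2)}\le2e^{-\mu t}$.
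\end{proof}

\subsection{Decay of the order parameter}

\begin{proposition}\label{prop:r}
If $12k^2\le\lambda$, then $r(t)^2\le6\,\delta^2e^{-\lambda t/2}$.
\end{proposition}

\begin{proof}
Put $b(t)=a(1-e^{-t})$ and $E(t)=\exp(-\int_0^tb^2)$. For $t\ge1/\lambda$ we have $b(t)^2\ge a^2/(1+\lambda)^2\ge\lambda$, because $\lambda(1+\lambda)^2\le4\max(\lambda,\lambda^3)\le a^2$. Therefore
\begin{equation}\label{Ebound}
E(t)\le e^{1-\lambda t},\qquad\int_0^tb^2E=1-E(t)\le1.
\end{equation}
Fix $t$. Since $b'=a-b$, the function
$$
\phi(s)=E(t-s)\exp\Big(i\big[\theta+b(t-s)\,v+m\nu\,(t-s)\big]\Big)
$$
solves the adjoint equation $\partial_s\phi+(av+m\nu)\partial_\theta\phi-v\partial_v\phi+\partial_v^2\phi=0$. Moreover $\phi(t)=e^{i\theta}$ and $\int\phi(0)f_\infty=0$. Testing \eqref{eq} against $\phi$ gives
\begin{equation}\label{duhamel}
\int e^{i\theta}f(t)=\int\phi(0)\,h(0)+\int_0^t\!\!\int F\,\partial_v\phi\;f\,\dD s.
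\end{equation}
As $f$ is a probability density, it follows that
$$
r(t)\le\delta\,E(t)+k\int_0^t(bE)(t-s)\,r(s)\,\dD s.
$$
We square this inequality and use $E\le1$, the Cauchy-Schwarz inequality and \eqref{Ebound}:
$$
r(t)^2\le2\delta^2E(t)+2k^2\int_0^tE(t-s)\,r(s)^2\dD s\le6e^{-\lambda t}\Big(\delta^2+k^2\int_0^te^{\lambda s}r(s)^2\dD s\Big).
$$
Gronwall's lemma yields $r(t)^2\le6\delta^2e^{-(\lambda-6k^2)t}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}(i)}

Suppose that, for some $\eta>0$,
\begin{equation}\label{force}
k^2\int_s^\infty r^2\le\eta^2\delta^2e^{-\lambda s/2},\qquad\forall\,s\ge0.
\end{equation}
We apply Lemma \ref{lem:energy} twice with $q=Ff$. Taking $w=f$ and using $\delta\le2$, we get $\|f(t)\|\le e^{\eta^2}\|\fin\|$. Taking $w(t)=h(t)-S_{t-s}h(s)$, which vanishes at $t=s$, we then get
$$
\|h(t)-S_{t-s}h(s)\|\le\eta\,e^{\eta^2}\,\delta\,\|\fin\|\,e^{-\lambda s/4}.
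$$
Since $\delta\le\min(2,\sqrt{2\pi}\,\|h(0)\|)$ and $\|f_\infty\|=G/\sqrt{2\pi}$, we have
$$
\delta\,\|\fin\|\le\delta\,\|h(0)\|+\delta\,\|f_\infty\|\le3G\,\|h(0)\|.
$$
With $\beta=3G\eta\,e^{\eta^2}$, this shows that
$$
\|h(t)\|\le\|S_{t-s}h(s)\|+\beta\,e^{-\lambda s/4}\|h(0)\|,\qquad0\le s\le t.
$$
The choice $s=0$ gives $\|h(t)\|\le(1+\beta)\|h(0)\|$, as $S_t$ is a contraction. The choice $s=t/2$ and Lemma \ref{lem:free} then give
\begin{equation}\label{final}
\|h(t)\|\le(2+3\beta)\,e^{-\mu t/8}\,\|h(0)\|.
\end{equation}
In the original time variable, this is \eqref{decay} with $B=2+3\beta$ and $C=\mu/(8m)$.

By Proposition \ref{prop:r}, assumption \eqref{force} holds with
\begin{equation}\label{eta}
\eta^2=\frac{12k^2}{\lambda}=48\max\bigg(\Big(\frac{\tk}{\ts}\Big)^2,\ \Big(\frac{m\tk^{3/2}}{\ts}\Big)^{4/3}\bigg),
\end{equation}
provided this number is at most $1$. Under \eqref{cond} we have $\eta^2\le48/(70G)^2\le1/(10G)^2$. Hence $\beta\le1/3$ and $B\le3$. \qed

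\begin{remark}
The proof applies unchanged to identical oscillators: omit the variable $\nu$ and take $G=1$.
\end{remark}

\section{The regime of large inertia}\label{sec:large}

We keep the notation of Section \ref{sec:long}.

\subsection{Proof of Theorem \ref{th:1}(ii)}

To go beyond \eqref{cond}, we move the derivative in \eqref{duhamel} onto $f$. The next lemma controls the resulting term, uniformly in the initial data.

\begin{lemma}\label{lem:entropy}
There is $B_0=B_0(a)\ge0$ such that $\int_1^t\|\partial_vf(s)\|_{L^1}\dD s\le t+k^2+B_0$ for all $t\ge1$.
\end{lemma}

\begin{proof}
With $F$ frozen, $f$ is a mixture of the transition densities of \eqref{sde}. It is therefore enough to treat the density $p_t(\theta,v)$ of the process started from a point $(\theta_0,v_0,\nu)$. Let $H(t)=\int p_t\log p_t$.

When $F=0$, the density $q$ at time $1$ is a periodized nondegenerate Gaussian whose covariance depends only on $a$. So $\sup q$ is finite and depends only on $a$. By Girsanov's theorem, $\int p_1\log(p_1/q)\le\frac14\E\int_0^1F^2\le k^2/4$, whence
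$$
H(1)\le k^2/4+\log\sup q.
$$
Next, \eqref{sde} gives $\E|v_t-e^{-t}v_0|^2\le(1+k)^2$. The relative entropy of $p_t$ with respect to $M(v-e^{-t}v_0)/(2\pi)$ is nonnegative, so
$$
H(t)\ge-\tfrac32\log(2\pi)-1-k^2.
$$
Finally, neither transport nor the force contributes to $H'$, and we have $H'=1-I$ with $I=\int|\partial_vp|^2/p$. Thus
$$
\|\partial_vp\|_{L^1}\le\sqrt I\le\tfrac12(1+I)=1-\tfrac12H'.
$$
Integrating over $[1,t]$ proves the claim. Only this integrated inequality is used, and it is justified by mollifying $p_1$, which does not increase $H(1)$.
\end{proof}

Assume \eqref{FKcond} with $C_\infty=28$. In view of \eqref{final}, it suffices to establish \eqref{force} with $\eta$ bounded in terms of $a$. If $a\le1$, then $12k^2/\lambda=48(\tk/\ts)^2\le1$, and Proposition \ref{prop:r} applies.

Let $a>1$. We have $m\tk^3=(m\tk)\,\tk\,(\tk^2)^{1/2}\le(\ts/28)^{5/2}$, so
$$
\frac k\lambda=4\Big(\frac{m\tk^3}{\ts^{5/2}}\Big)^{1/3}\le4\cdot28^{-5/6}\le\frac14.
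$$
Relations \eqref{Ebound} and \eqref{duhamel} hold for all values of the parameters. In \eqref{duhamel}, we use $b\le a$ for $s\le1$, and we integrate by parts in $v$ for $s>1$. This gives
$$
e^{\lambda t}r(t)\le e\,\delta+e\,k\int_0^tj(s)\,e^{\lambda s}r(s)\,\dD s,
$$
where $j(s)=a$ for $s\le1$ and $j(s)=\|\partial_vf(s)\|_{L^1}$ for $s>1$. By Gronwall's lemma and Lemma \ref{lem:entropy},
$$
r(t)\le\delta\,e^{1+ek(a+k^2+B_0)}\,e^{-(\lambda-ek)t}\le B_1\,\delta\,e^{-\lambda t/4},
$$
where $B_1$ depends only on $a$ because $k\le\lambda/4$. Hence \eqref{force} holds with $\eta^2=\lambda B_1^2/8$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

We launch the whole population at a high speed. The oscillators at the rear are then accelerated more than friction slows them down, and the Gaussian weight magnifies this gain.

Let $\tau=(ak)^{-1/2}$, $V=k/8$ and $\Phi(V)=\int_V^\infty M$. Then
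$$
k^2\tau=X,\qquad\tau\le1/X,\qquad m\tau=\tk^{-1/2},
$$
and $\Phi(V+d)\le e^{-Vd}\Phi(V)$ for $d\ge0$. We take
$$
\fin=\frac{1+\cos\theta}{2\pi}\;\frac{M(v)\,\mathbf 1_{v\ge V}}{\Phi(V)}\;g(\nu),\qquad\text{so that}\quad\|\fin\|^2=\frac{3G^2}{4\pi\,\Phi(V)}.
$$
Consider the process \eqref{sde} with this initial law. We write $o(1)$ for random variables that tend to $0$ in $L^1$ as $X,\tk\to\infty$, uniformly for $0\le t\le\tau$.

We have $\E|v_0-V|\le1/V=8k\tau/X$. The noise accumulated in $v_t$ has standard deviation at most $\sqrt{2\tau}=k\tau\sqrt{2/X}$. Since $|F|\le k$ and $\tau\to0$, variation of constants gives
\begin{equation}\label{vt}
v_t-Ve^{-t}=\int_0^tF(s,\theta_s)\,\dD s+k\tau\,o(1).
\end{equation}
The phase in the moving frame, $x_t=\theta_t-aV(1-e^{-t})$, solves $\dot x=a(v_t-Ve^{-t})+m\nu$. Therefore $|x_t-\theta_0|\le t^2/(2\tau^2)+o(1)$. Now $F(t,\theta_t)=k\,\E'\sin(x'_t-x_t)$, where $\E'$ averages over an independent copy $x'$, and $F(0,\theta)=-\frac k2\sin\theta$. It follows that
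$$
\big|F(t,\theta_t)+\tfrac k2\sin\theta_0\big|\le k\big(t^2/\tau^2+o(1)\big).
$$
We insert this in \eqref{vt} at $t=\tau/2$ and use $V(1-e^{-t})\le k\tau/16$:
$$
v_t-V\ge k\tau\Big(-\frac14\sin\theta_0-\frac1{24}-\frac1{16}-o(1)\Big).
$$
The event $\{\sin\theta_0\le-3/4\}$ has a fixed probability $2p>0$, and on it the bracket is at least $\frac1{12}-o(1)$. For large $X$ and $\tk$, we thus have $v_t\ge V+k\tau/16$ with probability at least $p$. By the Cauchy-Schwarz inequality,
$$
p^2\le2\pi\,\Phi\Big(V+\frac{k\tau}{16}\Big)\|f(t)\|^2\le2\pi\,e^{-X/128}\,\Phi(V)\,\|f(t)\|^2=\frac{3G^2}2\,e^{-X/128}\,\frac{\|f(t)\|^2}{\|\fin\|^2}.
$$
Since $h$ is orthogonal to $f_\infty$, both $\|f_\infty\|$ and $\|h(0)\|$ are at most $\|\fin\|$. Hence
$$
\frac{\|h(t)\|^2}{\|h(0)\|^2}\ge\frac{\|f(t)\|^2-\|f_\infty\|^2}{\|\fin\|^2}\ge\frac{2p^2}{3G^2}\,e^{X/128}-1,
$$
which proves the claim for large $X$. \qed

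\section{Diffusion limit for \texorpdfstring{$g=\delta_0$}{identical oscillators}}\label{sec:diff}

\subsection{Basic estimates and proof of (\ref{micro})}

In the variables $s=t/\eps^2$ and $v=\omega/\sqrt{\ts}$, equation \eqref{KSeps} is \eqref{eq} with $\nu=0$, $a=\eps\sqrt{\ts}$ and $k=\eps\tk/\sqrt{\ts}$. We drop the index $\eps$ in this subsection. Since $|F|\le k$ and $|\partial_\theta F|\le k$, Lemma \ref{lem:energy} applied to $f$ and to $\partial_\theta f$ gives
\begin{equation}\label{H1}
\|f(s)\|\le e^{k^2s}\|\fin\|,\qquad N(s)\le e^{k^2s}N(0),
\end{equation}
where $N^2=\|f\|^2+\|\partial_\theta f\|^2$. Note that $k^2s=\tk^2t/\ts$.

Let $y=\|f-\rho M\|$ and $z=\|Af\|$, so that $z\ge y$ by the Poincar\'e inequality. Taking the scalar product of \eqref{eq} with $f-\rho M$, we find
$$
yy'=-z^2-a\,\langle vM\partial_\theta\rho,\,f-\rho M\rangle+\langle Ff,Af\rangle\le-z\,\big(z-(a+k)N\big).
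$$
Fix $s$ and let $Q=(a+k)e^{k^2s}N(0)$. On $[0,s]$, we have $y'\le-(y-Q)$ whenever $y>Q$. Hence $y(s)\le y(0)e^{-s}+Q$, which gives \eqref{micro}. \qed

\subsection{Proof of (\ref{macro})}

We return to the variables of \eqref{KSeps} and set $U=-\tk\sin\ast\rho^\eps$ and $\bar U=-\tk\sin\ast\rho$. The $H^{-1}$ norm of a function with zero mean is the $L^2$ norm of its zero-mean primitive.

Along the process associated with \eqref{KSeps}, we have $\dD(\theta+\eps\omega)=U(\theta)\,\dD t+\sqrt{2\ts}\,\dD W$. So the density $n(x)=\int f^\eps(x-\eps\omega,\omega)\,\dD\omega$ of $\theta+\eps\omega$ solves
$$
\partial_tn=\ts\,\partial_x^2n-\partial_x(Un+R),\qquad R=\int\big(U(x-\eps\omega)-U(x)\big)f^\eps(x-\eps\omega,\omega)\,\dD\omega.
$$
Let $\xi=\eps\int|\omega|\,\|f^\eps(\cdot,\omega)\|_{L^2}\,\dD\omega$. By Minkowski's inequality, the Cauchy-Schwarz inequality and \eqref{H1},
$$
\|n-\rho^\eps\|_{H^{-1}}\le\xi,\qquad\|R\|_{L^2}\le\tk\,\xi,\qquad\xi\le\eps\sqrt{\ts}\,\|f^\eps\|\le C\eps\,\|\fin^\eps\|\,e^{Ct}.
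$$
Let $u$ be the zero-mean primitive of $n-\rho$. Subtracting \eqref{dd} from the equation for $n$, we obtain
$$
\frac12\frac{\dD}{\dD t}\|u\|_{L^2}^2=-\ts\,\|\partial_xu\|_{L^2}^2-\int_\T\big(U\partial_xu+(U-\bar U)\rho+R\big)\,u.
$$
We have $|U|\le\tk$, $\|\rho\|_{L^1}=1$, $\|u\|_{L^\infty}\le\sqrt{2\pi}\,\|\partial_xu\|_{L^2}$ and
$$
\|U-\bar U\|_{L^\infty}\le\sqrt\pi\,\tk\,\|\rho^\eps-\rho\|_{H^{-1}}\le\sqrt\pi\,\tk\,\big(\|u\|_{L^2}+\xi\big).
$$
The integral is therefore bounded in absolute value by $C(\|u\|_{L^2}+\xi)\|\partial_xu\|_{L^2}$. Young's inequality gives $\frac{\dD}{\dD t}\|u\|_{L^2}^2\le C(\|u\|_{L^2}^2+\xi^2)$. Since $\|u\|_{L^2}$ and $\|\rho^\eps-\rho\|_{H^{-1}}$ differ by at most $\xi$, Gronwall's lemma yields \eqref{macro}. \qed

\section{Conclusion}\label{sec:con}

At weak coupling, the nonlinearity in \eqref{KS} is controlled by a single scalar inequality, and relaxation in $L^2_\gamma$ follows from two linear estimates. This argument gives the prefactor $3$ when $\max(\tk,m\tk^{3/2})\ll\ts$, and the counterexample shows that the restriction on $m\tk^{3/2}$ is necessary for a uniform prefactor. On the rest of the range considered in \cite{FK}, convergence holds at the same rate, but large transient growth can occur. We have not determined whether $\tk\ll\ts$ alone implies convergence for every $m$ and every $g$.

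\end{document}
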